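\documentclass[a4paper,reqno]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[linktocpage]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Mhat}{\widehat{\mathcal{M}}_\CC}
\newcommand{\Znv}{Z_{\mathrm{naive}}}
\newcommand{\Ztop}[1]{Z^{#1}_{\mathrm{top}}}
\newcommand{\dif}{\mathrm{d}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ac}{ac}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\divi}{div}

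\title[A short proof of the suspension formula]{A short proof of the suspension formula for Denef--Loeser zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Artal, Gonz\'alez P\'erez, Gonz\'alez Villa and Le\'on Cardenal expressed the topological zeta functions of $z^p(z^Q-f)$ in terms of those of~$f$, by means of a stratification and toric computations. We give a shorter proof. Integrating over $z$ first reduces the computation of the naive motivic zeta function to geometric series. One limit, taken at a root of unity, then gives the untwisted formula and all the twisted ones.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The purpose of this note is to give a short proof of the formulas for the local Denef--Loeser zeta functions of
\[
F(\mathbf{x},z)=z^Q-f(\mathbf{x})\qquad\text{and}\qquad G(\mathbf{x},z)=z^pF(\mathbf{x},z),
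\]
where $f:(\CC^d,\zero)\to(\CC,0)$, $Q\geq1$ and $p\geq0$. The germ $F$ is the suspension of $f$ by $Q$ points, and $G$ appears when one blows up a L\^e--Yomdin singularity.

Suspensions by two points were treated by Artal, Cassou-Nogu\`es, Luengo and Melle \cite[Theorem~1.1]{ACNLM}. The general result is due to Artal, Gonz\'alez P\'erez, Gonz\'alez Villa and Le\'on Cardenal \cite[Theorems~5.1 and~5.4]{AGGL25}. In \cite{AGGL26} they develop it and apply it to the monodromy and holomorphy conjectures. Both papers stratify a resolution of $f$ in order to replace $G$ by binomials, whose zeta functions are computed from generating functions of cones. The twisted formulas come from a parallel computation in the equivariant Grothendieck ring.

We obtain all cases from one identity (Theorem~\ref{thm:main}). For the standard volume forms and any $l\geq1$ it reads
\begin{align*}
\Ztop{(l)}(G,s)={}&\delta_{l\mid Q+p}\,\frac{1-\Ztop{}(f,r)}{Qr}
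+\delta_{l\mid p}\,\frac{\Ztop{(l)}(f,r)}{ps+1}\\
&-\kappa_l\sum_{e\mid Q}\frac{J_2(e)}{Q}\Ztop{(\lcm(e,\lambda))}(f,r).
\end{align*}
Here $r=s+\frac{ps+1}{Q}$, the symbol $\delta_{l\mid n}$ is $1$ if $l\mid n$ and $0$ otherwise, $\kappa_1=\frac{s}{s+1}$, and $\kappa_l=1$ for $l>1$. The function $J_2$ is Jordan's totient, and $\lambda$ is an explicit integer.

The proof has two steps. First we integrate over $z$ before resolving~$f$. Along an arc we only have to compare two integers, the orders of $z^Q$ and of~$f$, so geometric series take the place of the cones. Then we use the fact that the \emph{naive} motivic zeta function already determines every twisted topological zeta function: put $T=\zeta\LL^{-s}$, with $\zeta$ a root of unity of order~$l$, and let $\LL$ tend to~$1$. No equivariant computation is needed, and all values of $l$ are treated together. Besides resolution of singularities, we use only the basic properties of the motivic measure, including the change of variables formula.

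Section~\ref{sec:settings} fixes the notation and describes the limit. The naive zeta function of $G$ is computed in Section~\ref{sec:naive}, and the topological formulas are deduced in Section~\ref{sec:top}. Section~\ref{sec:comp} lists the ideas taken from earlier work and explains two small corrections to the statements printed in~\cite{AGGL25}.

\numberwithin{equation}{section}

\section{Settings and notations}\label{sec:settings}

\subsection{Arithmetic functions}

We write $\NN=\{1,2,\dots\}$. Jordan's totient $J_2(e)$ is the number of elements of order $e$ in $(\ZZ/e\ZZ)^2$. Sorting the elements of $(\ZZ/n\ZZ)^2$ by their order gives
\begin{equation}\label{eq:jordan}
n^2=\sum_{e\mid n}J_2(e).
\end{equation}
For $Q,l_1\in\NN$ we put $\lambda(Q,l_1):=l_1Q_1$, where $Q_1$ is the largest divisor of $Q$ all of whose prime factors divide~$l_1$.

\begin{lemma}\label{lem:roots}
Let $N\in\NN$ and let $\theta$ be a root of unity of order $l_1$. The system $\eta^N=1$, $\eta^Q=\theta$ has $\gcd(Q,N)$ solutions if $\lambda(Q,l_1)\mid N$, and none otherwise.
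\end{lemma}

\begin{proof}
On the cyclic group of $N$th roots of unity, the map $\eta\mapsto\eta^Q$ has a kernel of order $\gcd(Q,N)$. Its image therefore contains $\theta$ if and only if $l_1$ divides $N/\gcd(Q,N)$. This means that $v(N)\geq v(l_1)+v(Q)$ for the valuation $v$ at each prime factor of~$l_1$.
\end{proof}

\subsection{Arc spaces}

Arcs are parametrized by $\tau$. The order and the leading coefficient of a nonzero series in $\CC[[\tau]]$ are denoted by $\ord$ and $\ac$. Let $\LL$ be the class of the affine line and $\Mhat$ the dimensional completion of $K_0(\mathrm{Var}_\CC)[\LL^{-1}]$.

We recall from \cite{DL99} the motivic measure $\mu$ on the arc space of a smooth variety $X$. A cylinder $A$, defined by a constructible set $A_n$ of $n$-jets, has measure $[A_n]\LL^{-n\dim X}$. The measure takes values in $\Mhat$, is countably additive, and vanishes on the set of arcs contained in a hypersurface. For a nonzero regular form $\omega$ of top degree we put $\mu_\omega(A):=\int_A\LL^{-\ord\omega}\,\dif\mu$. The change of variables formula \cite[Lemma~3.3]{DL99} says that
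\begin{equation}\label{eq:cv}
\mu_\omega(A)=\mu_{\pi^*\omega}(\pi^{-1}A)
\end{equation}
for every cylinder $A$ and every proper birational morphism $\pi:Y\to X$ with $Y$ smooth.

The arc space of $\CC^*$ is the group of units $\cU=\CC[[\tau]]^*$, of measure $\LL-1$. On $X\times\CC^*$ we write $\mu_\omega$ for $\mu_{\omega\wedge\dif a}$, where $a$ is the coordinate of $\CC^*$.

\subsection{Denef--Loeser zeta functions}

All zeta functions are local at the origin, and we omit this from the notation. Let $X$ be a Zariski neighbourhood of $\zero$ in an affine space, $g\neq0$ a regular function on $X$ with $g(\zero)=0$, and $\omega$ a form as above. For $n,k\in\NN$ let
\begin{align*}
\cX_n&:=\{\varphi\text{ arc on }X\mid\varphi(0)=\zero,\ \ord g(\varphi)=n\},\\
\cX_n^{[k]}&:=\{(\varphi,\alpha)\in\cX_n\times\cU\mid\alpha(0)^k=\ac g(\varphi)\}.
\end{align*}
The naive motivic zeta function, and its variant with a chosen $k$th root of the leading coefficient, are
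\[
\Znv(g,\omega,T):=\sum_{n\in\NN}\mu_\omega(\cX_n)T^n,\qquad
Z^{[k]}(g,\omega,T):=\sum_{n\in\NN}\mu_\omega\bigl(\cX_n^{[k]}\bigr)T^n.
\]
The units with a given constant term have measure $1$, so $Z^{[1]}=\Znv$.

Let $\pi:Y\to X$ be an embedded resolution of $g\omega$. Thus $\divi(g\circ\pi)=\sum_{j\in J}N_jE_j$ and $\divi(\pi^*\omega)=\sum_{j\in J}(\nu_j-1)E_j$, where $\bigcup_j E_j$ has simple normal crossings, $N_j\geq0$ and $\nu_j\geq1$. For $I\subset J$ put
\[
E_I^\circ:=\pi^{-1}(\zero)\cap\bigcap_{i\in I}E_i\setminus\bigcup_{j\notin I}E_j,
\qquad N_I:=\gcd(N_i\mid i\in I).
\]
Sums over $I$ run over the nonempty strata. For these $N_I\geq1$, because $g(\zero)=0$. The $l$-twisted topological zeta function (see \cite{DL92} and \cite[\S3.4]{DL01}) is
\begin{equation}\label{eq:top}
\Ztop{(l)}(g,\omega,s):=\sum_{I:\ l\mid N_I}w_I(s),
\qquad w_I(s):=\frac{\chi(E_I^\circ)}{\prod_{i\in I}(N_is+\nu_i)},
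\end{equation}
and $\Ztop{}:=\Ztop{(1)}$. The next lemma is the usual computation of Denef and Loeser, cf.\ \cite[\S3.3]{DL01}. We include it because we need it for $k>1$.

\begin{lemma}\label{lem:res}
There are varieties $E_I^{[k]}$ with $\chi(E_I^{[k]})=\gcd(k,N_I)\,\chi(E_I^\circ)$ such that
\[
Z^{[k]}(g,\omega,T)=\sum_I\bigl[E_I^{[k]}\bigr]\prod_{i\in I}\frac{(\LL-1)\LL^{-\nu_i}T^{N_i}}{1-\LL^{-\nu_i}T^{N_i}}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:cv} we may compute on $Y\times\CC^*$. Cut $E_I^\circ$ into finitely many locally closed pieces $S$, each contained in an open set with \'etale coordinates such that $E_i=\{y_i=0\}$ for $i\in I$ and $g\circ\pi=u\prod_{i\in I}y_i^{N_i}$, with $u$ a unit.

Fix $(b_i)\in\NN^I$ and consider the arcs $\psi$ with origin $y\in S$ and $y_i(\psi)=v_i\tau^{b_i}+\cdots$, where $v_i\neq0$. Along them $g\circ\pi$ has order $\sum N_ib_i$ and $\pi^*\omega$ has order $\sum(\nu_i-1)b_i$. The pairs $(\psi,\alpha)$ with $\alpha(0)^k=\ac g(\pi\circ\psi)$ have $\mu$-measure $[W]\LL^{-\sum b_i}$, where
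\[
W:=\Bigl\{(y,v,a)\in S\times(\CC^*)^I\times\CC^*\Bigm| a^k\prod_{i\in I}v_i^{-N_i}=u(y)\Bigr\}.
\]
The monomial on the left is the $e$th power of a primitive character of the torus, with $e=\gcd(k,N_I)$. Taking that character as a coordinate $c$, we get $W\cong S'\times(\CC^*)^{|I|}$, where $S'=\{(y,c)\mid c^e=u(y)\}$ is an unramified cover of $S$ of degree~$e$. Now sum over $(b_i)$, and let $E_I^{[k]}$ be the disjoint union of the covers~$S'$.
\end{proof}

\subsection{Specialization at roots of unity}\label{subsec:spec}

Setting both variables of the Hodge--Deligne polynomial equal to $q^{1/2}$ gives a ring morphism $K_0(\mathrm{Var}_\CC)\to\ZZ[q^{1/2}]$. It sends $\LL$ to $q$, and its value at $q=1$ is~$\chi$. It extends continuously to $\Mhat\to\ZZ((q^{-1/2}))$, and we mark the image of a series by a subscript~$q$.

By Lemma~\ref{lem:res}, $Z^{[k]}_q$ is a finite combination of products of geometric series. It converges absolutely for real $q>1$ and complex $|T|\leq1$, so we may treat it as a numerical function.

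\begin{lemma}\label{lem:limit}
For every root of unity $\zeta$ and every real $s\geq0$,
\[
\lim_{q\to1^+}Z_q^{[k]}(g,\omega,\zeta q^{-s})=\sum_{I:\ \zeta^{N_I}=1}\gcd(k,N_I)\,w_I(s).
\]
In particular, if $k=1$ and $\zeta$ has order $l$, the limit is $\Ztop{(l)}(g,\omega,s)$.
\end{lemma}

\begin{proof}
For a root of unity $\xi$ and a real $a>0$ we have
\begin{equation}\label{eq:basic}
\lim_{q\to1^+}\frac{(q-1)\,\xi q^{-a}}{1-\xi q^{-a}}=
\begin{cases}1/a&\text{if }\xi=1,\\0&\text{otherwise.}\end{cases}
\end{equation}
Apply this to each factor in Lemma~\ref{lem:res}, with $\xi=\zeta^{N_i}$ and $a=N_is+\nu_i$.
\end{proof}

\subsection{General setting}

From now on $f\neq0$ is a regular function near $\zero\in\CC^d$ with $f(\zero)=0$, and $\omega_d$ is a nonzero regular $d$-form, not necessarily monomial. We fix integers $Q,\nu_z\geq1$ and $p\geq0$, and put
\[
G:=z^p(z^Q-f),\qquad\omega_{d+1}:=\omega_d\wedge z^{\nu_z-1}\dif z.
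\]
The symbols $\cX_n$, $\cX_n^{[k]}$, $N_I$ and $w_I$ will refer to the pair $(f,\omega_d)$.

\begin{remark}
As in \cite[\S1.5]{AGGL25}, we work with regular functions. The argument is the same for $f\in\CC\{\mathbf{x}\}$. Section~\ref{sec:naive} involves only jets of $f$. In Lemma~\ref{lem:res} one takes a projective resolution and uses the analytic form of \eqref{eq:cv}, as is done in \cite[\S1.3.2]{AGGL26}.
\end{remark}

\section{Computation of the naive motivic zeta function of \texorpdfstring{$G$}{G}}\label{sec:naive}

We abbreviate
\[
Z(T):=\Znv(f,\omega_d,T)=\sum_nc_nT^n,\qquad
\widetilde Z(T):=Z^{[Q]}(f,\omega_d,T)=\sum_n\tilde c_nT^n.
\]
The sum $Z(1)=\sum_nc_n$ is the $\mu_{\omega_d}$-measure of the space $\mathcal{L}_\zero$ of all arcs on $\CC^d$ with origin~$\zero$.

\begin{prop}\label{prop:naive}
Let $R_m(T)$ be the coefficient of $V^m$ in
\begin{equation}\label{eq:R}
\begin{aligned}
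R(V,T):={}&\frac{(\LL-1)VT}{1-VT}\bigl(Z(1)-Z(VT)\bigr)+\frac{(\LL-1)V}{1-V}Z(VT)\\
&-\frac{1-T}{1-\LL^{-1}T}\widetilde Z(VT).
\end{aligned}
\end{equation}
Then
\[
\Znv(G,\omega_{d+1},T)=\sum_{b\in\NN}R_{Qb}(T)\,(\LL^{-\nu_z}T^p)^b.
\]
\end{prop}

\begin{proof}
Outside a set of measure zero, an arc on $\CC^{d+1}$ with origin $\zero$ is written uniquely as $(\varphi,\tau^b\alpha)$, with $\varphi\in\mathcal{L}_\zero$, $b\in\NN$ and $\alpha\in\cU$. Multiplication by $\tau^b$ scales the measure by $\LL^{-b}$. The factors $z^{\nu_z-1}$ of the form and $z^p$ of $G$ contribute $\LL^{-(\nu_z-1)b}$ and $T^{pb}$. It is therefore enough to prove, for every $m\in\NN$, that
\begin{equation}\label{eq:Rm}
R_m(T)=\int_{\mathcal{L}_\zero\times\cU}T^{\ord(\tau^m\alpha^Q-f(\varphi))}\,\dif\mu_{\omega_d}.
\end{equation}

The set $\cX_n\times\cU$ has measure $(\LL-1)c_n$. On it the order in \eqref{eq:Rm} is $\min(m,n)$, unless the leading terms cancel. They cancel exactly when $n=m$ and $(\varphi,\alpha)\in\cX_m^{[Q]}$, a set of measure $\tilde c_m$.

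Write $\alpha=\sum_j\alpha_j\tau^j$. For $j\geq1$, the coefficient of $\tau^j$ in $\alpha^Q$ is $Q\alpha_0^{Q-1}\alpha_j$ plus a polynomial in $\alpha_0,\dots,\alpha_{j-1}$. Hence, on $\cX_m^{[Q]}$ and for $i\geq1$, the order is at least $m+i$ if and only if $\alpha_1,\dots,\alpha_{i-1}$ equal certain regular functions of $\alpha_0$ and of a jet of~$\varphi$. This happens on a set of measure $\LL^{1-i}\tilde c_m$. Summing by parts, we find that the integral in \eqref{eq:Rm} equals
\[
(\LL-1)\sum_{n\in\NN}c_nT^{\min(m,n)}+\tilde c_m\sum_{i\in\NN}\LL^{1-i}\bigl(T^{m+i}-T^{m+i-1}\bigr).
\]
Multiply this by $V^m$ and sum over $m$. The sum over $i$ gives the last term of \eqref{eq:R}. The sum over $n$ gives the first two, since splitting at $m=n$ yields
\[
\sum_{m\in\NN}V^mT^{\min(m,n)}=\frac{VT}{1-VT}\bigl(1-(VT)^n\bigr)+\frac{V}{1-V}(VT)^n.\qedhere
\]
\end{proof}

\section{A single formula for the topological zeta functions of \texorpdfstring{$G$}{G} and \texorpdfstring{$F$}{F}}\label{sec:top}

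Recall that $\kappa_1=\frac{s}{s+1}$ and $\kappa_l=1$ for $l>1$. Note that $\delta_{l\mid p}=1$ for all $l$ when $p=0$.

\begin{theorem}\label{thm:main}
Let $l\in\NN$, and put
\[
r:=\frac{(Q+p)s+\nu_z}{Q},\qquad l_1:=\frac{l}{\gcd(l,Q+p)},\qquad\lambda:=\lambda(Q,l_1).
\]
Then
\begin{equation}\label{eq:main}
\begin{aligned}
\Ztop{(l)}(G,\omega_{d+1},s)={}&\delta_{l\mid Q+p}\,\frac{\Ztop{}(f,\omega_d,0)-\Ztop{}(f,\omega_d,r)}{Qr}
+\delta_{l\mid p}\,\frac{\Ztop{(l)}(f,\omega_d,r)}{ps+\nu_z}\\
&-\kappa_l\sum_{e\mid Q}\frac{J_2(e)}{Q}\Ztop{(\lcm(e,\lambda))}(f,\omega_d,r).
\end{aligned}
\end{equation}
\end{theorem}

\begin{proof}
Both sides are rational functions, so we may assume that $s$ is real and positive. Let $\zeta$ be a root of unity of order $l$, let $q>1$, and put $T=\zeta q^{-s}$. By \S\ref{subsec:spec}, the series $R_q(V,T)$ converges absolutely for $|V|<1$. Averaging a power series over the $Q$th roots of a number keeps the terms whose exponent is a multiple of~$Q$. Hence Proposition~\ref{prop:naive} gives
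\begin{equation}\label{eq:average}
Z_q^{[1]}(G,\omega_{d+1},T)=\frac1Q\sum_{V^Q=q^{-\nu_z}T^p}R_q(V,T).
\end{equation}
The values of $V$ are indexed by the solutions $\eta$ of $\eta^Q=\zeta^{Q+p}$, through
\[
V=\eta\zeta^{-1}q^{-(ps+\nu_z)/Q},\qquad VT=\eta q^{-r}.
\]

Let $q\to1^+$. By Lemma~\ref{lem:limit}, the left side of \eqref{eq:average} tends to $\Ztop{(l)}(G,\omega_{d+1},s)$, and $Z_q(1)$, $Z_q(VT)$, $\widetilde Z_q(VT)$ have finite limits. We show that the three terms of \eqref{eq:R} give the three terms of \eqref{eq:main}.

By \eqref{eq:basic}, the first term tends to zero unless $\eta=1$. This value of $\eta$ occurs if and only if $l\mid Q+p$, and the limit is then $\frac1r\bigl(\Ztop{}(f,\omega_d,0)-\Ztop{}(f,\omega_d,r)\bigr)$.

Likewise, the second term tends to zero unless $\eta=\zeta$. This value occurs if and only if $l\mid p$, and the limit is then $\frac{Q}{ps+\nu_z}\Ztop{(l)}(f,\omega_d,r)$.

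In the third term, $\frac{1-T}{1-q^{-1}T}$ tends to $\kappa_l$. Since $\zeta^{Q+p}$ has order $l_1$, Lemma~\ref{lem:limit}, Lemma~\ref{lem:roots} and \eqref{eq:jordan} give in turn
\begin{align*}
\lim_{q\to1^+}\sum_\eta\widetilde Z_q(\eta q^{-r})
&=\sum_\eta\ \sum_{I:\ \eta^{N_I}=1}\gcd(Q,N_I)\,w_I(r)
=\sum_{I:\ \lambda\mid N_I}\gcd(Q,N_I)^2\,w_I(r)\\
&=\sum_{e\mid Q}J_2(e)\,\Ztop{(\lcm(e,\lambda))}(f,\omega_d,r).\qedhere
\end{align*}
\end{proof}

We now write out the special cases which make up \cite[Theorems~5.1 and~5.4]{AGGL25}.

\begin{cor}\label{cor:cases}
Let $\omega_d=\prod_jx_j^{\nu_j^0-1}\dif x_1\wedge\dots\wedge\dif x_d$, with $\nu^0_j\in\NN$. Put $C:=\prod_j1/\nu_j^0$, $Z_f^{(e)}(s):=\Ztop{(e)}(f,\omega_d,s)$ and $Z_f:=Z_f^{(1)}$. Then
\begin{align*}
\Ztop{}(G,\omega_{d+1},s)={}&\frac{C}{Qr}+\left(\frac{s}{r(ps+\nu_z)}-\frac{s}{Q(s+1)}\right)Z_f(r)\\
&-\frac{s}{s+1}\sum_{1\neq e\mid Q}\frac{J_2(e)}{Q}Z_f^{(e)}(r).
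\end{align*}
For $F=z^Q-f$, $\nu_z=1$ and $t=s+\frac1Q$, the following formulas hold.

\smallskip\noindent{\rm(a)} In the untwisted case,
\[
\frac{s+1}{s}\Ztop{}(F,\omega_{d+1},s)=\frac{C(s+1)}{Qst}+\frac{Q-1}{Q}\,\frac{t+1}{t}Z_f(t)-\sum_{1\neq e\mid Q}\frac{J_2(e)}{Q}Z_f^{(e)}(t).
\]
{\rm(b)} If $1\neq l\mid Q$, then
\[
\Ztop{(l)}(F,\omega_{d+1},s)=\frac{C}{Qt}+Z_f^{(l)}(t)-\frac{t+1}{Qt}Z_f(t)-\sum_{1\neq e\mid Q}\frac{J_2(e)}{Q}Z_f^{(e)}(t).
\]
{\rm(c)} If $l\nmid Q$ and $\lambda=\lambda\bigl(Q,l/\gcd(l,Q)\bigr)$, then
\[
\Ztop{(l)}(F,\omega_{d+1},s)=Z_f^{(l)}(t)-\sum_{e\mid Q}\frac{J_2(e)}{Q}Z_f^{(\lcm(e,\lambda))}(t).
\]
\end{cor}

\begin{proof}
Summing over the orders of the coordinates gives
\[
Z(1)=\mu_{\omega_d}(\mathcal{L}_\zero)=\prod_j\frac{\LL-1}{\LL^{\nu_j^0}-1},
\]
so $Z_f(0)=C$ by Lemma~\ref{lem:limit}. If $l\mid Q+p$, then $\lambda=1$, and we separate the term $e=1$ in \eqref{eq:main}. For $l=1$ we use
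\[
\frac1{ps+\nu_z}-\frac1{Qr}=\frac{s}{r(ps+\nu_z)}.
\]
If $p=0$ and $\nu_z=1$, then $r=t$, and for (a) we also use $Q(s+1)-t=(Q-1)(t+1)$.
\end{proof}

\begin{example}
Take $G=z(z^2-x^3)$ with the standard form. Then $r=\frac{3s+1}{2}$, and $Z_f^{(e)}(r)$ equals $\frac{2}{9s+5}$ if $e\mid3$ and vanishes otherwise. Theorem~\ref{thm:main} gives
\[
\Ztop{}(G,s)=\frac{2s+5}{(s+1)(9s+5)},\quad
\Ztop{(3)}(G,s)=\frac{2}{9s+5},\quad
\Ztop{(9)}(G,s)=\frac{-1}{9s+5},
\]
and zero for all other $l$. This agrees with \eqref{eq:top} for the minimal resolution of~$G$, whose exceptional curves have data $(N,\nu)=(3,2)$, $(5,3)$ and $(9,5)$.
\end{example}

\section{Comparison with earlier work}\label{sec:comp}

\subsection{The statements}

Corollary~\ref{cor:cases} differs from the printed statements of \cite[Theorems~5.1 and~5.4]{AGGL25} in two places, and both changes are necessary.

First, those statements have $1$ in place of $C$, which is correct when all $\nu_j^0=1$. For $F=z-x$ and the form $x\,\dif x\wedge\dif z$, the topological zeta function is $\frac1{2(s+1)}$, while the formula with $1$ in place of $C$ takes the value $1$ at $s=0$. The equality $Z_f(0)=C$ is recorded in \cite[\S1.3.1]{AGGL26}.

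Second, case (c) is printed with the index $\lcm(e,m)$, where $m$ is a divisor of~$Q$. The proof given there uses instead the least $M$ such that $l_1\gcd(Q,M)\mid M$, and this is our~$\lambda$. For $F=z^4-x^4$, the standard form and $l=8$, one blow-up shows that $\Ztop{(8)}(F,s)=0$. This is what (c) gives, with $\lambda=8$. Any divisor of $4$ in place of $\lambda$ would give $-\frac4{4t+1}$.

Proposition~\ref{prop:naive} and Lemma~\ref{lem:res} also express the naive motivic zeta function of $G$ on a resolution of~$f$. The class $[E_I^{[Q]}]$ appears where \cite[Lemma~4.1]{AGGL25} leads to $\gcd(Q,N_I)[E_I^\circ]$. The two have the same Euler characteristic, but they can differ: for $f=x^3+y^3$ and $Q=3$ the cover has genus one. The equivariant motivic zeta function of~$G$, also discussed in \cite{AGGL25,AGGL26}, is not needed for the theorems and is not computed here.

\subsection{The proofs}

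The formulas are due to the authors of \cite{AGGL25,AGGL26}. So is the use of \eqref{eq:jordan} to regroup the strata, and Lemma~\ref{lem:roots} is a reformulation of \cite[Lemma~5.3]{AGGL25}. Sorting arcs by the orders of the two summands goes back to the motivic Thom--Sebastiani theorem of Denef and Loeser \cite{DLTS}, and it is also the first step in \cite{AGGL25}. Tail sums such as $\frac{Z(1)-Z(T)}{1-T}$ occur in the Thom--Sebastiani formulas of Koike and Parusi\'nski \cite{KP} and of Campesato \cite{Cam}. For $\zeta=1$ and $k=1$, Lemma~\ref{lem:limit} is the classical specialization \cite[\S3.4]{DL01}. Inserting $\zeta$ is the analogue of twisting a $p$-adic zeta function by an unramified character.

The contribution of this note is the closed expression \eqref{eq:R} and its evaluation at roots of unity. The former replaces the stratification principle, the generating functions of cones and the computation of their multiplicities \cite[Proposition~2.4, Lemmas~3.1 and~4.1]{AGGL25}. The latter replaces the equivariant classes, the greatest common divisors attached to the cones \cite[Remark~2.2, Proposition~3.3, Corollary~3.4]{AGGL25}, and the separate treatment of cases (a), (b) and~(c).

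\begin{thebibliography}{9}

\bibitem{ACNLM}
E.~Artal Bartolo, P.~Cassou-Nogu\`es, I.~Luengo, and A.~Melle Hern\'andez,
\emph{The Denef--Loeser zeta function is not a topological invariant},
J. London Math. Soc. (2) \textbf{65} (2002), 45--54.

\bibitem{AGGL25}
E.~Artal Bartolo, P.~D. Gonz\'alez P\'erez, M.~Gonz\'alez Villa, and E.~Le\'on Cardenal,
\emph{On a suspension formula for Denef--Loeser zeta functions},
arXiv:2502.05022 (2025).

\bibitem{AGGL26}
E.~Artal Bartolo, P.~D. Gonz\'alez P\'erez, M.~Gonz\'alez Villa, and E.~Le\'on Cardenal,
\emph{Denef--Loeser zeta functions of suspensions and L\^e--Yomdin singularities},
arXiv:2604.24523 (2026).

\bibitem{Cam}
J.-B. Campesato,
\emph{On a motivic invariant of the arc-analytic equivalence},
Ann. Inst. Fourier (Grenoble) \textbf{67} (2017), 143--196.

\bibitem{DL92}
J.~Denef and F.~Loeser,
\emph{Caract\'eristiques d'Euler--Poincar\'e, fonctions z\^eta locales et modifications analytiques},
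J. Amer. Math. Soc. \textbf{5} (1992), 705--720.

\bibitem{DL99}
J.~Denef and F.~Loeser,
\emph{Germs of arcs on singular algebraic varieties and motivic integration},
Invent. Math. \textbf{135} (1999), 201--232.

\bibitem{DLTS}
J.~Denef and F.~Loeser,
\emph{Motivic exponential integrals and a motivic Thom--Sebastiani theorem},
Duke Math. J. \textbf{99} (1999), 285--309.

\bibitem{DL01}
J.~Denef and F.~Loeser,
\emph{Geometry on arc spaces of algebraic varieties},
European Congress of Mathematics, Vol.~I (Barcelona, 2000), Progr. Math., vol.~201, Birkh\"auser, Basel, 2001, pp.~327--348.

\bibitem{KP}
S.~Koike and A.~Parusi\'nski,
\emph{Motivic-type invariants of blow-analytic equivalence},
Ann. Inst. Fourier (Grenoble) \textbf{53} (2003), 2061--2104.

\end{thebibliography}

\end{document}
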